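\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[T1]{fontenc}
\usepackage{mathpazo}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Spc}{Spc}
\newcommand{\Rep}{\mathbf{Rep}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fs}{\mathfrak{s}}

\begin{document}
\title[Supports of Representations of SH Lie-Rinehart Algebras]{Supports of Representations of Homotopy Lie-Rinehart Algebras}
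\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
I prove that, up to cones, retracts and tensor products, a finite rank representation of a strong homotopy Lie-Rinehart algebra of finite type is determined by its support in the Maurer-Cartan locus. For (DG) Lie algebroids over a regular base, the supports are exactly the invariant closed sets. Hence the leaf space is the Balmer spectrum of the category of representations up to homotopy. I also determine the supports for all Lie $n$-algebras. There the primitive cocycles of a Levi factor act as additional symmetries.
\end{abstract}
\maketitle

\emph{MSC-class}: 18G80, 17B55, 53D17, 58A50.

\tableofcontents

\section*{Introduction}

Let $A$ be a commutative Noetherian ring. Perfect complexes over $A$ can hardly ever be classified up to isomorphism. However, Hopkins \cite{hop} and Neeman \cite{nee} (see also Thomason \cite{tho}) showed that one perfect complex can be built from another, by cones and retracts, precisely when the support of the first lies in that of the second. As Balmer explained \cite{bal}, this recovers $\mathrm{Spec}\,A$ from the category of perfect complexes. Now, let $A$ be the base of a Lie algebroid. The natural substitutes for perfect complexes are the representations up to homotopy of Arias Abad and Crainic \cite{ac}. Vitagliano \cite{vit} extended them to strong homotopy Lie-Rinehart (LR) algebras, or $LR_\infty[1]$ algebras. Can these representations be classified in the same sense? And which space do they recover?

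The aim of this paper is to answer these questions. The Chevalley-Eilenberg differential of an $LR_\infty[1]$ algebra is a homological vector field. I call its zero locus $Z$ the \emph{Maurer-Cartan locus}. It carries a singular foliation by gauge orbits. A representation restricts to a complex of vector spaces at each point of $Z$, and its \emph{support} is the set where this complex is not acyclic. I prove the following.

\begin{enumerate}
\item For \emph{every} $LR_\infty[1]$ algebra of finite type, a representation $G$ can be built from a representation $F$, by shifts, cones, retracts and tensor products with arbitrary representations, iff $\supp G\subset\supp F$ (Theorem \ref{ThThick}). Thus supports classify thick tensor ideals.

\item For DG LR algebras over a regular base, the supports are exactly the gauge invariant closed subsets of $Z$ (Theorem \ref{ThDG}). In particular, the Balmer spectrum of the representations up to homotopy of a Lie algebroid over a smooth affine variety is its Zariski \emph{leaf space}. No regularity of the anchor, and no integrability, is needed.

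\item The description in (2) fails in the presence of higher brackets. For Lie $n$-algebras over an algebraically closed field I find the exact correction (Theorem \ref{ThLien}). A closed set is a support iff it is invariant under gauge transformations \emph{and} under finitely many \emph{period derivations}. The latter are Lie derivatives along invariant multivectors of a Levi factor.
\end{enumerate}

The finite type hypothesis asks for a Noetherian base, so rings of smooth functions are not covered. Moreover, while (1) is general, I do not determine which sets are supports over a singular base, nor when higher brackets and a base of positive dimension are both present (but see Remark \ref{RemBase}).

There are several related results in the literature. The supports used here are the analogues of the associated varieties of Duflo and Serganova \cite{ds} for Lie superalgebras. Spaces of invariant primes occur as Balmer spectra in work of Boe, Kujawa and Nakano \cite{bkn}. Hall \cite{hall} and Hirano \cite{hir} adapted Thomason's argument to tame stacks and to matrix factorizations, respectively. For commutative DG algebras in characteristic zero, the closest result is due to Mathew \cite{mat} (see also \cite{sha}). He classifies the modules built from the algebra itself by the primes of its cohomology, when the latter is Noetherian. Most representations of a Lie algebroid are not built from the trivial one, and cohomology does not see the leaves. For instance, the even cohomology of the algebroid defined by $x\partial_x$ on the line consists of the constants. Finally, Hyslop \cite{hys} proved an abstract nilpotence theorem for Schur-finite categories. It does not identify the spectrum geometrically, and I do not use it.

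There are four sections and two appendixes. In Section \ref{SecSupp} I define supports and show that they are gauge invariant. Sections \ref{SecNil}, \ref{SecDG} and \ref{SecLien} contain the proofs of (1), (2) and (3), respectively. Appendix \ref{ApRet} contains a strictification lemma, and Appendix \ref{ApTable} collects the spectra in a table.

\subsection*{Conventions and notations}

The ground field $K$ has characteristic zero. Gradings are by $\mathbb{Z}$ and differentials have degree $1$. Algebras are graded commutative and unital. Elements, ideals, primes, derivations and localizations are understood to be homogeneous, and commutators are graded. I write $S^\bullet U$ for the graded symmetric algebra of $U$.

A \emph{thick ideal} of a tensor triangulated category is a full triangulated subcategory closed under retracts and under tensor products with arbitrary objects. I denote by $\langle F\rangle$ the thick ideal generated by $F$. A proper thick ideal $\cP$ is \emph{prime} if $F\otimes G\in\cP$ implies $F\in\cP$ or $G\in\cP$. The \emph{Balmer spectrum} $\Spc$ is the set of prime thick ideals. The sets $\{\cP: F\notin\cP\}$ form a basis of its closed subsets \cite{bal}.

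\section{Representations and their Supports\label{SecSupp}}

\subsection{Representations of Finite Rank}

Let $A$ be an algebra and $L$ a finitely generated projective $A$-module. I will only need the following description of $LR_\infty[1]$ algebras \cite[Sections 3 and 4]{vit}. An $LR_\infty[1]$ structure on $(A,L)$ amounts to a homological derivation $D=D_1+D_2+\cdots$ of
\[
C=\mathbf{CE}(A,L):=S^\bullet_AL^\ast ,
\]
where $D_k$ raises the symmetric degree by $k-1$. It encodes the $k$-th bracket and the $k$-th anchor. A left $(A,L)$-module structure on an $A$-module $P$ amounts to a differential, with components of the same kind, which turns $C\otimes_AP$ into a DG $C$-module.

\begin{definition}
The $LR_\infty[1]$ algebra $(A,L)$ is of \emph{finite type} if $A$ is Noetherian, $L$ is finitely generated and projective, and only finitely many $D_k$ are non-zero. A \emph{representation} is a DG $C$-module of the form $C\otimes_AP$, with $P$ finitely generated and projective. I denote by $\Rep(A,L)$ the category of representations and homotopy classes of DG $C$-module morphisms.
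\end{definition}

From now on $(A,L)$ is of finite type, so that $C$ is Noetherian. Representations are closed under shifts, cones, $\otimes:=\otimes_C$, and duals $F^\vee:=\mathrm{Hom}_C(F,C)$. Hence $\Rep(A,L)$ is a tensor triangulated category in which every object is dualizable.

It is convenient to allow any DG algebra $(C,D)$ whose underlying algebra is Noetherian. I call a DG $C$-module \emph{finite} if its underlying graded module is finitely generated and projective.

Given a graded $C$-module $N$, let $\mathsf{G}(N)=N\oplus DN$ be the DG module freely generated by $N$ (see \cite{pos}). Here $DN$ is a shifted copy of $N$, and $c\cdot Dn:=(-)^c(D(cn)-(Dc)n)$. The operator $Dn\mapsto n$, $n\mapsto0$ contracts $\mathsf{G}(N)$. If $N$ is projective, then $\mathsf{G}(N)\simeq N\oplus N[-1]$ as a graded module.

\begin{remark}\label{RemFree}
Let $F$ be finite, and choose $N$ such that $F\oplus N$ is free of finite rank. Then $F\oplus F[-1]\oplus\mathsf{G}(N)$ is free as a graded module. So, when $C=\mathbf{CE}(A,L)$, the module $F\oplus F[-1]$ is homotopy equivalent to a representation.
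\end{remark}

\subsection{The Maurer-Cartan Locus}

Let $\fn\subset C$ be the ideal generated by all odd elements and their differentials. It is a DG ideal. The quotient $\cO=\cO(C):=C/\fn$ is evenly graded and has zero differential.

Let $\iota$ be an odd derivation of $C$. The even derivation $[D,\iota]$ commutes with $D$, hence it preserves $\fn$. It induces a derivation $v_\iota$ of $\cO$, given on even elements by
\[
v_\iota(c)=\iota(Dc)\mod\fn .
\]

\begin{definition}
The \emph{Maurer-Cartan locus} $Z=Z(C)$ is the space of primes of $\cO$, with the Zariski topology. The $v_\iota$ are the \emph{gauge derivations}.
\end{definition}

For an $L_\infty[1]$ algebra, $\cO$ is the coordinate ring of the even solutions of the Maurer-Cartan equation, and the $v_\iota$ are the infinitesimal gauge transformations.

Let $\Theta$ be a set of derivations of $\cO$. A closed subset of $Z$ is \emph{$\Theta$-invariant} if it is the zero set $V(I)$ of an ideal $I$ stable under $\Theta$. In a Noetherian $\mathbb{Q}$-algebra, the minimal primes over a stable ideal are stable \cite{sei}. So the generic points of a $\Theta$-invariant closed set belong to
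\[
Z^\Theta:=\{\fp\in Z:\fp\text{ is stable under }\Theta\}.
\]
When $\Theta$ consists of the gauge derivations I simply say \emph{invariant}, and I call the subspace $Z^\Theta$ the \emph{leaf space}.

A morphism of DG algebras $\sigma:C\to C'$ induces $\sigma:\cO(C)\to\cO(C')$, and hence a map $Z(C')\to Z(C)$.

\begin{remark}\label{RemChain}
Suppose that $C$ is free on finitely many generators, and let $y_i$ be the odd ones. Then $\fn$ is generated by the $y_i$ and the $Dy_i$. For an odd derivation $\iota$ of $C'$, the chain rule gives
\[
v_\iota(\sigma c)=\sum\nolimits_i\iota(\sigma y_i)\,\sigma(v_{\partial/\partial y_i}c),\qquad c\in\cO(C).
\]
So the image of a gauge stable ideal generates a gauge stable ideal. Taking $\sigma=\mathrm{id}$, one sees that the $v_{\partial/\partial y_i}$ span the gauge derivations over $\cO$.
\end{remark}

\subsection{Supports}

For $\fp\in Z$, let $k(\fp)$ be obtained from $\cO/\fp$ by inverting all non-zero homogeneous elements. It is a graded field, and $C\to k(\fp)$ is a morphism of DG algebras. Every DG $k(\fp)$-module is homotopy equivalent to its cohomology.

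\begin{definition}
The \emph{fiber} of a finite module $F$ at $\fp$ is $F(\fp):=F\otimes_Ck(\fp)$. The \emph{support} of $F$ is $\supp F:=\{\fp\in Z:H(F(\fp))\neq0\}$.
\end{definition}

Supports are unchanged by shifts and homotopy equivalences. The support of a cone of $F\to G$ lies in $\supp F\cup\supp G=\supp(F\oplus G)$. By the K\"unneth formula, $\supp(F\otimes G)=\supp F\cap\supp G$. For a morphism $C\to C'$, the support of $C'\otimes_CF$ is the preimage of $\supp F$. Finally, by Remark \ref{RemFree}, the support of any finite module over $\mathbf{CE}(A,L)$ is also the support of a representation.

\begin{proposition}\label{PropInv}
The support of a finite module is closed and invariant.
\end{proposition}

\begin{proof}
Put $\bar F:=F/\fn F$. Its differential $d$ is $\cO$-linear. Let $I$ be the ideal of those $a\in\cO$ such that $a\cdot\mathrm{id}=[d,h]$ for some $\cO$-linear $h$. Clearly $\supp F\subset V(I)$. Conversely, let $F(\fp)$ be acyclic. Since $\bar F$ is projective, a contraction of $F(\fp)$ lifts to an endomorphism $h$ of the localization $\bar F_\fp$. By Nakayama's lemma $u:=[d,h]$ is invertible, so $\mathrm{id}=[d,hu^{-1}]$. Clearing denominators gives $I\not\subset\fp$. Hence $\supp F=V(I)$.

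Now, let $\iota$ be an odd derivation of $C$. Since $F$ is projective, it has a module derivation $\iota_F$ with symbol $\iota$. The operator $\ell:=[D,\iota_F]$ commutes with $D$. It descends to a module derivation of $\bar F$ with symbol $v_\iota$. If $a\cdot\mathrm{id}=[d,h]$, then
\[
v_\iota(a)\cdot\mathrm{id}=[\ell,[d,h]]=[d,[\ell,h]],
\]
and $[\ell,h]$ is $\cO$-linear. So $I$ is stable under $v_\iota$.
\end{proof}

\section{Tensor Nilpotence and Thick Ideals\label{SecNil}}

\subsection{Tensor Nilpotence}

The next theorem is modelled on the nilpotence theorem of \cite{hop,nee,tho}. Beware that $\fn$ is not nilpotent in general, and that I make no assumption on $H(C)$.

\begin{theorem}\label{ThNil}
Let $F$ be a finite $C$-module and $\varphi\in F$ a cocycle whose image in $F(\fp)$ is a coboundary for every $\fp\in Z$. Then $\varphi^{\otimes n}$ is a coboundary in $F^{\otimes n}$ for some $n$.
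\end{theorem}

\begin{proof}
Write $\sim$ for equality up to coboundaries. Call a DG ideal $\fa$ \emph{good} if, for some $n$, one has $\varphi^{\otimes n}\sim\alpha$ with $\alpha\in\fa F^{\otimes n}$. Such an $\alpha$ is a cocycle. If also $\varphi^{\otimes m}\sim\beta\in\fb F^{\otimes m}$, then $\varphi^{\otimes(n+m)}\sim\alpha\otimes\beta$. So a product of good ideals is good.

I have to show that $0$ is good. Suppose it is not. Choose a DG ideal $\fa$ which is maximal among those that are not good, and replace $C$ and $F$ with $C/\fa$ and $F/\fa F$. The hypothesis is preserved. Now $C\neq0$, the zero ideal is not good, and every non-zero DG ideal is good. In particular, a product of two non-zero DG ideals is non-zero.

Let $g\in C$ be a non-zero even cocycle. Then $gC$ and the annihilator of $g$ are DG ideals with zero product. So $g$ is not a zero divisor. I claim that
\begin{equation}
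g\,\varphi^{\otimes m}\not\sim0\quad\text{for all }m\geq0,\label{EqClaim}
\end{equation}
where $\varphi^{\otimes0}:=1$. Indeed, $gC$ is good, so $\varphi^{\otimes n}\sim g\psi$ for some $n$ and $\psi$. Then $gD\psi=0$. Since $F^{\otimes n}$ is projective, $D\psi=0$. If $g\varphi^{\otimes m}\sim0$, it follows that $\varphi^{\otimes(n+m)}\sim\psi\otimes g\varphi^{\otimes m}\sim0$, which is excluded.

Let $y\in C$ be odd. By (\ref{EqClaim}) with $m=0$, the even coboundary $Dy$ vanishes. So $yC$ is a DG ideal with zero square, and $y=0$. Thus $C$ is evenly graded and $D=0$ on $C$. Every element of $C$ is now an even cocycle, so $0$ is a prime of $C=\cO$. By hypothesis $\varphi$ is a coboundary in $F(0)$. Hence $g\varphi\sim0$ for some $g\neq0$, contradicting (\ref{EqClaim}).
\end{proof}

Taking $F=C$, one sees that a Chevalley-Eilenberg cohomology class is nilpotent iff it vanishes at every point of the Maurer-Cartan locus.

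\subsection{Classification by Supports}

\begin{theorem}\label{ThThick}
Let $(A,L)$ be an $LR_\infty[1]$ algebra of finite type, and let $F,G$ be representations. Then $G\in\langle F\rangle$ iff $\supp G\subset\supp F$. In particular, $G$ is contractible iff its support is empty.
\end{theorem}

\begin{proof}
The representations supported in $\supp F$ form a thick ideal, so the condition is necessary. The converse follows from Theorem \ref{ThNil} by the argument of \cite{hop,tho}, which I recall. Complete the coevaluation to a triangle
\[
J\overset{\xi}{\longrightarrow}C\longrightarrow F\otimes F^\vee\longrightarrow J[1].
\]
At a point of $\supp F$ the coevaluation is injective in cohomology, so the fiber of $\xi$ is null-homotopic. At any other point the fiber of $G$ is contractible. Hence all fibers of $\xi\otimes\mathrm{id}_G$ are null-homotopic. Regard this morphism as a cocycle in $(J\otimes G)^\vee\otimes G$. Theorem \ref{ThNil} shows that $\xi^{\otimes n}\otimes\mathrm{id}_{G^{\otimes n}}$ is null-homotopic for some $n\geq 1$. So $G^{\otimes n}$ is a retract of $\mathrm{cone}(\xi^{\otimes n})\otimes G^{\otimes n}$.

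By the octahedral axiom, $\mathrm{cone}(\xi^{\otimes n})$ is an iterated extension of the objects $J^{\otimes i}\otimes F\otimes F^\vee$. Hence $G^{\otimes n}\in\langle F\rangle$. Finally, $G$ is a retract of $G\otimes G^\vee\otimes G$, so $G\in\langle G^{\otimes n}\rangle$ by induction on $n$.
\end{proof}

\begin{corollary}\label{CorSpc}
The map $\mathcal{I}\mapsto\bigcup_{F\in\mathcal{I}}\supp F$ is a bijection between thick ideals of $\Rep(A,L)$ and unions of supports. Let $\Theta$ be a set of derivations of $\cO$ such that all supports are $\Theta$-invariant. Then
\[
Z^\Theta\longrightarrow\Spc\Rep(A,L),\qquad\fp\longmapsto\cP_\fp:=\{F:\fp\notin\supp F\},
\]
is continuous and surjective. It is a homeomorphism if every $\Theta$-invariant closed set is a support.
\end{corollary}

\begin{proof}
Suppose that each of the finitely many generic points of $\supp G$ lies in the support of some $F_i\in\mathcal{I}$. Then $\supp G\subset\supp\bigoplus F_i$, so $G\in\mathcal{I}$ by Theorem \ref{ThThick}. This proves the first assertion.

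Each $\cP_\fp$ is a prime thick ideal, and the preimage of $\{\cP:F\notin\cP\}$ is $\supp F\cap Z^\Theta$. Let $\cP$ be any prime thick ideal. The supports of the objects outside $\cP$ are closed under finite intersections. Since $Z$ is Noetherian, there is a smallest one, say $\supp G$ with $G\notin\cP$. By the first paragraph, some generic point $\fp$ of $\supp G$ lies in the support of no object of $\cP$. Then $\fp\in Z^\Theta$ and $\cP=\cP_\fp$.

Finally, every closed subset of $Z^\Theta$ is cut out by a stable ideal. If all $\Theta$-invariant closed sets are supports, the map is therefore injective and closed.
\end{proof}

By Proposition \ref{PropInv}, the Balmer spectrum is always a continuous image of the leaf space. It remains to decide which invariant sets are supports.

\section{DG Lie-Rinehart Algebras\label{SecDG}}

In this section $A$ is a regular Noetherian algebra concentrated in degree $0$. Let $E$ be the odd part of $L^\ast$, and let $R$ be the symmetric algebra over $A$ of its even part $L^\ast_{\mathrm{ev}}$. Then $R$ is regular, $C=R\otimes_AS^\bullet_AE$, and $R\to\cO$ is surjective.

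The usual way of realizing a closed set is to take a Koszul complex on cohomology classes. There are too few classes for this here. I use instead a finite resolution by freely generated DG modules, in the spirit of \cite{pos}.

\begin{proposition}\label{PropReal}
Let $I\subset R$ be an ideal such that $D(I)\subset IC$. Then $V(I\cO)$ is the support of a representation.
\end{proposition}

\begin{proof}
The quotient $M:=C/IC$ is a DG module. As a graded module, $M=C\otimes_RR/I$. Since $R$ is regular and $C$ is projective over $R$, the graded $C$-module $M$ has finite projective dimension. Every finitely generated DG module is a quotient of some $\mathsf{G}(N)$, with $N$ free of finite rank. Iterating until the kernel is projective, one gets an exact sequence of DG modules
\[
0\longrightarrow F_n\longrightarrow\cdots\longrightarrow F_0\longrightarrow M\longrightarrow0
\]
with all $F_i$ finite. Let $T$ be the total DG module of $F_n\to\cdots\to F_0$. It is finite, and $T\to M$ is a quasi-isomorphism.

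Let $\fp\notin V(I\cO)$. Some element of $I$ is invertible in $k(\fp)$, so $\mathrm{Tor}^C_j(M,k(\fp))=0$ for all $j\geq0$, where $\mathrm{Tor}$ refers to the underlying graded modules. Hence $0\to F_n(\fp)\to\cdots\to F_0(\fp)\to0$ is exact, and $T(\fp)$ is acyclic.

Let $\fp\in V(I\cO)$. Then $C\to k(\fp)$ factors through $M$, which gives a chain map $T(\fp)\to k(\fp)$. A cocycle of $T$ representing $1\in H(M)$ is sent to $1$. Hence $T(\fp)$ is not acyclic. Now use Remark \ref{RemFree}.
\end{proof}

I say that $(A,L)$ is a \emph{DG LR algebra} if $D=D_1+D_2$. The degrees of $L$ are arbitrary.

\begin{theorem}\label{ThDG}
Let $(A,L)$ be a DG LR algebra of finite type, with $A$ regular and concentrated in degree $0$. A closed subset of $Z$ is the support of a representation iff it is invariant. Hence $\Spc\Rep(A,L)$ is homeomorphic to the leaf space, and thick ideals correspond bijectively to the subsets of the leaf space which are closed under specialization.
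\end{theorem}

\begin{proof}
Since $D$ is odd and raises the symmetric degree by at most one,
\[
D(A)\subset E,\qquad D(L^\ast_{\mathrm{ev}})\subset E\oplus L^\ast_{\mathrm{ev}}E .
\]
So $D(R)\subset RE$. Choose $e_j\in E$ and $\xi_j\in E^\ast$ forming a dual basis of the projective module $E$. Let $\iota_j$ be the $R$-linear odd derivation of $C$ extending $\xi_j$. Then
\begin{equation}
Dr=\sum\nolimits_j\iota_j(Dr)\,e_j,\qquad \iota_j(Dr)\in R,\quad r\in R.\label{EqClosed}
\end{equation}
Let $I\subset R$ be the preimage of a gauge stable ideal of $\cO$. For $r\in I$, the element $\iota_j(Dr)$ reduces to $v_{\iota_j}(r)$, so it belongs to $I$. By (\ref{EqClosed}), $D(I)\subset IC$, and Proposition \ref{PropReal} applies. The remaining assertions follow from Proposition \ref{PropInv} and Corollary \ref{CorSpc}.
\end{proof}

\begin{corollary}\label{CorLA}
Let $(A,\Gamma)$ be an ordinary LR algebra, with $A$ regular Noetherian and $\Gamma$ finitely generated and projective. The Balmer spectrum of its finite rank representations up to homotopy is the space of primes of $A$ which are stable under the anchor. In particular, the only thick ideals are $0$ and the whole category iff $0$ and $A$ are the only ideals stable under the anchor.
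\end{corollary}

\begin{proof}
Take $L=\Gamma[1]$. Then $C=\Lambda^\bullet_A\Gamma^\ast$, the ideal $\fn$ consists of the forms of positive degree, and $\cO=A$. The gauge derivations are the values of the anchor. Now apply Theorem \ref{ThDG}, and notice that $A$ is reduced.
\end{proof}

Thus, two Lie algebroids over smooth affine varieties have homeomorphic leaf spaces as soon as their categories of representations up to homotopy are equivalent as tensor triangulated categories.

\begin{example}
Let $A$ be the algebra of functions on a smooth affine Poisson variety, and let $\Gamma=\Omega^1(A)$. The image of the anchor is spanned by the Hamiltonian vector fields. So the Balmer spectrum is the space of Poisson prime ideals of $A$.
\end{example}

\begin{remark}\label{RemBase}
Proposition \ref{PropReal} also applies with arbitrary higher brackets. Let $L^\ast$ be concentrated in positive degrees, as for a Lie $n$-algebroid, and let $J\subset A$ be an ideal stable under the anchor. For degree reasons $D(A)\subset L^\ast$, so $D(J)\subset JC$. Hence the part of $Z$ lying over any invariant subvariety of the base is a support.
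\end{remark}

\section{Lie $n$-Algebras and Periods\label{SecLien}}

Formula (\ref{EqClosed}) breaks down in the presence of higher brackets, and so does Theorem \ref{ThDG}. In this section $A=K$ is algebraically closed, and $L$ is a Lie $n$-algebra. This means that
\[
C=S^\bullet(V^1\oplus\cdots\oplus V^n),
\]
with $V^k$ finite dimensional and of degree $k$. I assume that $L$ is minimal, i.e., $D_1=0$. This is no loss of generality (see Remark \ref{RemMin}).

\subsection{A Normal Form}

The dual $\fg$ of $V^1$ is a Lie algebra, and $S^\bullet V^1$ is its Chevalley-Eilenberg algebra. Choose a Levi decomposition $\fg=\fs\ltimes\fr$, with $\fs$ semisimple and $\fr$ solvable. Let $\xi_a$ be an adapted basis and $\theta^a$ the dual basis of $V^1=\fs^\ast\oplus\fr^\ast$. Let $\Lambda\subset C$ be the exterior algebra on $\fs^\ast$, and let $H:=\Lambda^\fs$. Recall that $H$ is an exterior algebra on \emph{primitive cocycles} $w_1,\ldots,w_r$ of odd degrees $\geq3$, and that the natural map
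\begin{equation}
H\otimes M^\fs\longrightarrow H^\bullet(\fs;M)\label{EqWhite}
\end{equation}
is an isomorphism for every finite dimensional $\fs$-module $M$ \cite{kos,hs}.

Every finite module is free over $C$, say $F=C\otimes_KP$. Call it \emph{minimal} if $D(P)\subset C^{>0}\otimes P$. If $Dp\notin C^{>0}\otimes P$, then $p$ and $Dp$ are part of a basis. They span a contractible DG submodule, and the quotient by it is homotopy equivalent to $F$. So every finite module is homotopy equivalent to a minimal one.

Let $C_{<k}$ be the subalgebra generated in degrees $<k$. For $x\in V^k$, $k\geq2$, and likewise for $x\in P^k$ in a minimal module, one has
\begin{equation}
Dx=\sum\nolimits_a\theta^a(\xi_a\cdot x)+\kappa(x),\label{EqKappa}
\end{equation}
with $\kappa(x)\in C_{<k}$, respectively $\kappa(x)\in C\otimes P^{<k}$. The equation $D^2=0$ shows that the first summand defines a $\fg$-module structure on $V^k$, respectively $P^k$.

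Next, I introduce weights. Let $\cX\subset\fr^\ast$ be the space of characters of $\fg$, i.e., of cocycles in $V^1$. Let $\fc$ be a Cartan subalgebra of the centralizer $\fr^\fs$. Since $\fr=\fr^\fs\oplus[\fs,\fr]$ and $\fr^\fs=\fc+[\fr^\fs,\fr^\fs]$, a character is determined by its restriction to $\fc$. By Lie's theorem, $\fr$ acts on every finite dimensional irreducible $\fg$-module through an element of $\cX$. So the generalized eigenspaces of $\fc$ grade every finite dimensional $\fg$-module by \emph{weights} $\chi\in\cX$. This grading is compatible with tensor products and duals, and $\fs$ preserves it. Both $\Lambda$ and $\cX\subset V^1$ have weight $0$. Put
\[
U:=\fr^\ast\oplus V^2\oplus\cdots\oplus V^n,\qquad B:=H\otimes S^\bullet U\ \subset\ \Lambda\otimes S^\bullet U=C .
\]

\begin{definition}
The algebra $C$, with its chosen generators, is \emph{normal} if $\kappa$ takes values in $B$, commutes with $\fs$, and preserves weights. A minimal module over a normal $C$ is \emph{normal} if its $\kappa$ takes values in $B\otimes P$, commutes with $\fs$, and preserves weights.
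\end{definition}

In the normal case $D$ preserves weights, and
\[
D=d_\fs+D'.
\]
Here $d_\fs$ is the Chevalley-Eilenberg differential of $\fs$ with coefficients in $S^\bullet U$, or in $S^\bullet U\otimes P$. The derivation $D'$ vanishes on $\Lambda$, and it preserves $B$, or $B\otimes P$, where it commutes with $\fs$. Since $H$ consists of cocycles, $[d_\fs,D']=0$. Hence $(D')^2=0$. Thus $(B,D')$ is a DG algebra, freely generated by $U$ and the $w_j$, and $(B\otimes P,D')$ is a finite module over it.

\begin{lemma}\label{LemQI}
Let $F=C\otimes P$ be a normal module over a normal $C$. The $\fs$-invariant elements of weight $0$ in $B\otimes P$ form a quasi-isomorphic subcomplex of $F$.
\end{lemma}

\begin{proof}
The differential $d_\fs$ vanishes on $(B\otimes P)^\fs$, which is therefore a subcomplex. Filter $F$ by the degree in $\Lambda$. The filtration is finite. Let $M$ be the cohomology of $S^\bullet U\otimes P=F/\Lambda^{>0}F$, which is finite dimensional in each degree. The second page of the spectral sequence is $H^\bullet(\fs;M)$, and that of the subcomplex is $H\otimes M^\fs$. By (\ref{EqWhite}), the inclusion of $(B\otimes P)^\fs$ is a quasi-isomorphism.

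It remains to show that the part of $F$ of weight $\chi\neq0$ is acyclic. For $c\in\fc$, the insertion $i_c$ preserves weights. By (\ref{EqKappa}), $[D,i_c]$ is the action of $c$ plus an operator raising the word length in the generators of $C$. So its only eigenvalue in weight $\chi$ is $\chi(c)$. If $\chi(c)\neq0$, it is both invertible and null-homotopic there.
\end{proof}

\begin{proposition}\label{PropNormal}
The generators of $C$ can be chosen so that $C$ is normal. Every finite module is then homotopy equivalent to a normal one.
\end{proposition}

\begin{proof}
The algebra $C_{<2}$ is normal. Suppose that $C_{<k}$ is normal. The $\fg$-action on $V^k$ makes $\mathrm{Hom}_K(V^k,C_{<k})$ a normal $C_{<k}$-module. By $D^2=0$, the restriction of $\kappa$ to $V^k$ is a cocycle in it. Replacing the generators $x\in V^k$ with $x-\beta(x)$, where $\beta:V^k\to C_{<k}$ has degree $0$, keeps the $\fg$-action and changes $\kappa$ by the coboundary of $\beta$. By Lemma \ref{LemQI}, one can choose $\beta$ so that $C_{<k+1}$ is normal.

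For a minimal module $C\otimes P$, argue in the same way, by induction on the degree in $P$. The inductive step uses the normal module $\mathrm{Hom}_K(P^k,C\otimes P^{<k})$.
\end{proof}

\subsection{Period Derivations}

From now on $C$ is normal. Since $\fs^\ast$ and the $w_j$ are odd, Remark \ref{RemChain} shows that $\cO(C)=\cO(B,D')$. I denote this ring by $\cO$. The two DG algebras have different gauge derivations, though. Those coming from the odd generators in $U$ are common to both. The generators in $\fs^\ast$ of $C$ give the action of $\fs$ on $\cO$. The generators $w_j$ of $B$ give something new.

\begin{definition}
The \emph{period derivations} $\pi_1,\ldots,\pi_r$ of $\cO$ are the gauge derivations $v_{\partial/\partial w_j}$ of $(B,D')$.
\end{definition}

In other words, for an even generator $x$, the function $\pi_j(x)$ is the coefficient of $w_j$ in $Dx$, modulo $\fn$. Up to sign, it is the reduction of the Lie derivative $[i_{u_j},D]x$, where $u_j\in\Lambda^\bullet\fs$ is the invariant multivector dual to $w_j$ (for Lie derivatives along multivectors, see \cite[Section 4.3]{vit}). The name is suggested by the periods occurring in the integration of Lie $n$-algebras \cite{hen}. The $\pi_j$ depend on the normal form, but the condition in the next theorem does not, as the theorem itself shows.

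\begin{theorem}\label{ThLien}
Let $L$ be a minimal Lie $n$-algebra over an algebraically closed field. Let $\Theta$ consist of its gauge derivations and its period derivations. A closed subset of $Z$ is the support of a representation iff it is $\Theta$-invariant. Hence $\Spc\Rep(K,L)$ is homeomorphic to $Z^\Theta$. In particular, it is the leaf space when $\fg$ is solvable.
\end{theorem}

\begin{proof}
Let $F$ be a representation. By Proposition \ref{PropNormal}, I may assume that $F=C\otimes P$ is normal. The $C$-module $F$ and the $B$-module $(B\otimes P,D')$ have the same reduction to $\cO$, hence the same support. Proposition \ref{PropInv}, applied to both, shows that the generic points of $\supp F$ are stable under $\Theta$. So $\supp F$ is $\Theta$-invariant.

Conversely, let $I\subset\cO$ be stable under $\Theta$. Then $I$ is stable under $\fs$ and under the gauge derivations of $(B,D')$. It is also the sum of its weight components. Indeed, $\cO$ is finite dimensional in each degree, and, for $c\in\fc$, the gauge derivation $v_{i_c}$ has the single eigenvalue $\chi(c)$ in weight $\chi$. I will pull $V(I)$ back from a DG Lie algebra, in three steps.

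\textbf{Step I: removing the weights.} This is the nilshadow construction for solvable Lie algebras (compare \cite{kas}). Define a degree $1$ derivation $\delta$ of $B$ by $\delta b:=\chi b$, for $b$ of weight $\chi\in\cX\subset U$. Elements of $\cX$ are odd invariant cocycles of weight $0$. So $\delta^2=0$ and $[D',\delta]=0$. Hence $D'':=D'-\delta$ is a differential. It commutes with $\fs$ and preserves weights. Moreover $\cO(B,D'')=\cO$. The gauge derivations of $D'$ and $D''$ differ by the operators $b\mapsto\iota(\chi)b$. These preserve $I$, so $I$ is gauge stable for $D''$.

I claim that $(B,D'')$ is triangular in the sense of Appendix \ref{ApRet}. Choose composition series of the $\fg$-modules $\fr^\ast,V^2,\ldots,V^n$, the first one passing through $\cX$. Split them by $\fs$-stable subspaces of pure weight. Order the generators by taking the $w_j$ first, and then these pieces in succession. The $w_j$ and $\cX$ are $D''$-closed. Let $x$ belong to another piece, of weight $\chi$. For $\xi\in\fr$, the element $\xi\cdot x-\chi(\xi)x$ lies in the earlier pieces. If $x\in V^k$ with $k\geq2$, then
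\[
D''x=\sum\nolimits_{\xi_a\in\fr}\theta^a\big(\xi_a\cdot x-\chi(\xi_a)x\big)+\kappa(x)
\]
involves only earlier generators. If $x\in\fr^\ast$, then $D''x$ is a $2$-form on $\fr$, and all its contractions
\[
i_\xi D''x=\xi\cdot x-\chi(\xi)x+x(\xi)\chi
\]
lie in the earlier pieces. So again $D''x$ involves only earlier generators.

\textbf{Step II: strictification.} Lemma \ref{LemRet} provides a quadratic DG algebra $(\tilde B,\tilde D)$, with an $\fs$-action and weights, and equivariant morphisms
\[
(B,D'')\overset{\sigma}{\longrightarrow}(\tilde B,\tilde D)\overset{\varepsilon}{\longrightarrow}(B,D''),\qquad\varepsilon\sigma=\mathrm{id}.
\]
Let $\tilde I\subset\cO(\tilde B)$ be the ideal generated by $\sigma(I)$. It is $\fs$-stable and is the sum of its weight components. By Remark \ref{RemChain}, it is gauge stable.

\textbf{Step III: restoring $\fs$ and the weights.} Let $\tilde\cX=\{\tilde\chi:\chi\in\cX\}$ be a copy of $\cX$ in degree $1$, and put $\tilde C:=\Lambda\otimes S^\bullet\tilde\cX\otimes\tilde B$. Equip it with the derivation which is $d_\fs$ on $\Lambda$, zero on $\tilde\cX$, and
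\begin{equation}
b\longmapsto\sum\nolimits_{\xi_a\in\fs}\theta^a(\xi_a\cdot b)+\tilde\chi b+\tilde Db\label{EqTilde}
\end{equation}
on $b\in\tilde B$ of weight $\chi$. It squares to zero, because $\tilde D$ and $\fs$ commute and preserve weights. It is at most quadratic on generators. So $\tilde C$ is the Chevalley-Eilenberg algebra of a finite dimensional DG Lie algebra.

One has $\cO(\tilde C)=\cO(\tilde B)$. The gauge derivations of $\tilde C$ are spanned by those of $\tilde B$, the action of $\fs$, and operators acting as scalars on each weight component. All of them preserve $\tilde I$. By Theorem \ref{ThDG}, there is a finite $\tilde C$-module $\tilde F$ with support $V(\tilde I)$.

Define an algebra morphism $\tilde C\to C$ as the identity on $\Lambda$, as $\tilde\chi\mapsto\chi$ on $\tilde\cX$, and as $\varepsilon$ on $\tilde B$. It sends the right hand side of (\ref{EqTilde}) to
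\[
d_\fs(\varepsilon b)+\delta(\varepsilon b)+D''(\varepsilon b)=D(\varepsilon b).
\]
So it is a morphism of DG algebras. The support of $C\otimes_{\tilde C}\tilde F$ is $V(\varepsilon\sigma I)=V(I)$, as required.

The description of the spectrum now follows from Corollary \ref{CorSpc}. If $\fg$ is solvable, there are no period derivations.
\end{proof}

\begin{example}
Let $\fs$ be simple and $w_1$ its Cartan $3$-cocycle. The string Lie $2$-algebra \cite{bc} has $C=\Lambda\otimes K[b]$, with $b$ of degree $2$ and $Db=w_1$. Here $\cO=K[b]$ and all gauge derivations vanish. So the leaf space has two points, $0$ and $(b)$. However $\pi_1=\partial/\partial b$, and the Balmer spectrum is a single point. Every non-contractible representation generates the whole category as a thick ideal.

Similarly, let $C=\Lambda\otimes K[b,b']$, with $b,b'$ of degrees $2$ and $4$, $Db=0$, and $Db'=w_1b$. The leaf space is infinite. But $\pi_1=b\,\partial/\partial b'$, and the Balmer spectrum consists of the three primes $0$, $(b)$ and $(b,b')$.
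\end{example}

\begin{remark}\label{RemMin}
For an arbitrary Lie $n$-algebra, $C\simeq C_0\otimes S^\bullet(Y\oplus DY)$, with $C_0$ minimal \cite{kon}. The isomorphism is polynomial, for degree reasons. Then $\cO(C)$ is the polynomial ring over $\cO(C_0)$ on the even part of $Y$, and the corresponding partial derivatives are gauge derivations. So every gauge stable ideal is extended from $\cO(C_0)$. Base change along $C_0\to C\to C_0$ therefore identifies the supports for $C$ with those for $C_0$.
\end{remark}

\appendix

\section{Triangular Algebras as Retracts of Quadratic Ones\label{ApRet}}

In this appendix all objects carry a locally finite action of a semisimple Lie algebra $\fs$ and a compatible grading by weights. \emph{Equivariant} refers to both structures. Let $B=S^\bullet W$, with $W$ finite dimensional, have an equivariant differential $D$. I call $B$ \emph{quadratic} if $D(W)\subset W\oplus S^2W$. I call it \emph{triangular} if there is an equivariant decomposition $W=W_1\oplus\cdots\oplus W_m$ such that $D(W_i)\subset S^{>0}(W_1\oplus\cdots\oplus W_{i-1})$.

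\begin{lemma}\label{LemRet}
Every triangular DG algebra is an equivariant retract of a quadratic one.
\end{lemma}

\begin{proof}
I use the bar-cobar resolution \cite[Section 11.3]{lv}. Put $B^+:=S^{>0}W$. Let $Y$ be the cofree conilpotent Lie coalgebra on $B^+[1]$, with the Harrison differential $d$. Let $Q:=S^\bullet(Y[-1])$, with the differential given by $d$ and the cobracket. The counit $\varepsilon:Q\to B$ is an equivariant surjective quasi-isomorphism of DG algebras. No restriction on degrees is needed for this. Indeed, filter $Q$ increasingly by the number of letters from $B^+$. The graded pieces with at least two letters are acyclic, by Koszulness of the commutative operad. So the inclusion $s:B=K\oplus B^+\to Q$, which is a linear section of $\varepsilon$, is a quasi-isomorphism.

By complete reducibility, the acyclic complex $\ker\varepsilon$ has an equivariant contraction $h$. Define an algebra morphism $\sigma:B\to Q$ by induction on $i$, putting
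\[
\sigma(x):=s(x)+h\big(\sigma(Dx)-Ds(x)\big),\qquad x\in W_i .
\]
By induction, the argument of $h$ is a cocycle in $\ker\varepsilon$. Hence $D\sigma(x)=\sigma(Dx)$ and $\varepsilon\sigma(x)=x$.

The space $\sigma(W)$ involves only finitely many elements of $Y$. They lie in the subcoalgebra $Y_0$ of words of bounded length in some finite dimensional, equivariant, graded subspace of $B^+[1]$. Since $d$ is a coderivation, $Y_1:=Y_0+dY_0$ is a finite dimensional DG subcoalgebra. So $\tilde B:=S^\bullet(Y_1[-1])$ is a quadratic DG subalgebra of $Q$, and it contains $\sigma(B)$.
\end{proof}

\section{Table of Spectra\label{ApTable}}

In each row below, the Balmer spectrum consists of those primes in the second column which are stable under the derivations in the third. The first row is classical. In the next three the base is regular.

\begin{table}[ht]
\caption{\textbf{Balmer spectra of representations}}
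\small
\begin{tabular}{llll}
\hline
\textbf{Structure} & \textbf{Space $Z$} & \textbf{Derivations} & \\ \hline
Noetherian ring $A$ & $\mathrm{Spec}\,A$ & none & \cite{hop,nee,bal}\\
LR algebra & $\mathrm{Spec}\,A$ & anchor & Cor.~\ref{CorLA}\\
Poisson algebra & $\mathrm{Spec}\,A$ & Hamiltonian & Cor.~\ref{CorLA}\\
DG LR algebra & Maurer-Cartan locus & gauge & Thm.~\ref{ThDG}\\
Lie $n$-algebra & Maurer-Cartan locus & gauge and period & Thm.~\ref{ThLien}\\ \hline
\end{tabular}
\end{table}

\end{document}
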